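# Maximal tori in definably compact groups via the inverse function theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that a definably connected, definably compact group in an o-minimal expansion of a real closed field is the union of the conjugates of any maximal definably connected abelian subgroup. The proof consists of one derivative computation and an induction on dimension. It uses no Euler characteristic, homology, fixed point theorem, quotient space or structure theory, and it does not assume the theorem for Lie groups.

## 1. Introduction

Fix an o-minimal expansion of a real closed field $M$. All groups, subgroups, maps and paths below are definable, with parameters. *Connected* and *compact* mean definably connected and definably compact. For a subset $Y$ of a group $G$, write
$$Y^G=\{gyg^{-1}: g\in G,\ y\in Y\}.$$

**Theorem.** *Let $G$ be a compact connected group, and let $T$ be maximal among its connected abelian subgroups. Then $G=T^G$.*

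This is the main theorem of Berarducci [1, Theorem 6.12], in the same generality. The introduction of [1] omits "connected" from the hypothesis on $T$, but its abstract and Theorem 6.12 include it. It is needed: the diagonal subgroup of $SO_3(\mathbb R)$ is maximal abelian and has order four.

### Previous proofs

For compact Lie groups the theorem goes back to É. Cartan and H. Weyl. I know of two approaches in the o-minimal setting.

* **Fixed points.** Berarducci [1] uses Strzebonski's Sylow theory [13] and the vanishing of the Euler characteristic $E$ of infinite compact groups to get $E(G/T)\ne0$. He makes $G/T$ an oriented manifold, embeds it in affine space, and applies an o-minimal Lefschetz theorem [2], which rests on o-minimal homology.
* **Structure theory.** Edmundo [4] uses the classification of definable semisimple groups. Later structure theorems, such as those of [5], also allow a reduction to the Lie case. Such a reduction needs both the structure theory and the classical theorem.

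### What is new

The contribution is a proof that needs none of this machinery. Its inputs are the manifold structure on a definable group, elementary o-minimal topology, and the inverse function and mean value theorems.

The plan is to show inductively that $T^G$ is open and closed away from the centre. This comes from a classical proof for Lie groups, presented in Knapp [6, Theorem 4.36]. That proof relies on the exponential map and on an invariant inner product obtained by integration, and neither construction is available over a general $M$. Three short arguments replace them.

1. The fact that $(M,+)$ has no proper nonzero definable subgroup replaces the invariant inner product (Section 3).
2. The lemma that gives openness also shows that $T$ is not central when $G$ is nonabelian. Thus no one-parameter subgroups are needed (Section 4, Step 1). This use of large conjugacy classes is in the spirit of Reineke's argument on minimal groups [12].
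3. It follows at once that the centre has codimension at least two, so a path can be translated off it (Section 4, Step 3).

I had no access to the literature while writing. References are from memory, and the comparison is with the proofs known to me.

## 2. Standard background

**(A) Groups** ([11]; see also [7, 8] for the $C^1$ structure and [9] for the topology of subgroups). A group $G$ has the structure of a Hausdorff definable $C^1$ manifold in which the group operations are $C^1$. Each subgroup $H$ is closed, and its own manifold topology is the induced one. Its identity component $H^0$ is a subgroup of finite index. If $G$ is connected, any two points are joined by a continuous path, and every proper subgroup has smaller dimension.

In particular, a nonzero subgroup of $(M,+)$, being infinite, equals $M$.

**(B) Dimension** [3, Ch. 4]. Dimension is additive on products and does not increase under maps. A nonempty open subset of $G$ has dimension $\dim G$.

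**(C) Compactness** ([10]; [3, Ch. 6]). Compactness means that every curve defined on a bounded open interval has limits at its endpoints. It passes to closed subsets and finite products. It also passes to continuous images, since curves lift by definable choice. Compact subsets of $G$ are closed, and compact subsets of $M^n$ are bounded.

In particular, if $G$ is compact, so are its subgroups. Moreover $Y^G$ is closed for every closed $Y\subseteq G$, being a continuous image of $G\times Y$.

**(D) Calculus.** The inverse function and mean value theorems hold for definable $C^1$ maps [3, Ch. 7]. We use two familiar consequences, for a $C^1$ map $f$ between manifolds and a point $p$ of its domain.

* **(D1)** If $df_p$ is surjective, the image of $f$ contains a neighbourhood of $f(p)$.
* **(D2)** If $df$ has constant rank, there are an open box $B$ about $0$ in some $M^k$, $k\geq 0$, and a $C^1$ map $\sigma$ from $B$ into the fibre $f^{-1}(f(p))$, with $\sigma(0)=p$ and $\operatorname{im}d\sigma_0=\ker df_p$.

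The usual proofs apply. Take charts centred at $p$ and $f(p)$. For (D1), apply the inverse function theorem on a complement of $\ker df_p$. For (D2), let $r$ be the rank. After reordering coordinates, $y=(f_1,\dots,f_r,x_{r+1},\dots,x_n)$ is a local coordinate system. The rank condition forces $\partial f/\partial y_j=0$ for $j>r$. So $f$ is constant on the slice $y_1=\dots=y_r=0$ of a small box, and we let $\sigma$ parametrize this slice.

## 3. A local lemma

For $a\in G$, let $C_a=C_G(a)^0$ be the identity component of the centralizer of $a$.

**Lemma.** *If $G$ is compact and $a\in G$, then $(aC_a)^G$ contains a neighbourhood of $a$.*

*Proof.* Let $V$ be the tangent space of $G$ at $1$. The group $G$ acts linearly and continuously on $V$, with $g$ acting as the derivative of $x\mapsto gxg^{-1}$. Write this action as $g\cdot v$, and define a linear map $N:V\to V$ by
$$Nv=a^{-1}\cdot v-v .$$
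We first show that
$$V=\operatorname{im}N\oplus\ker N. \tag{1}$$
Suppose $w=Nv$ and $Nw=0$. The set
$$\{s\in M:\ \text{for some } g\in G,\ \ g\cdot w=w \ \text{ and }\ g\cdot v=v+sw\}$$
is a definable subgroup of $(M,+)$. It contains $1$, as witnessed by $g=a^{-1}$, so it equals $M$. Hence the orbit $G\cdot v$ contains $v+Mw$. This orbit is bounded by (C), so $w=0$. Now (1) follows by rank–nullity.

Next consider $f(x)=a^{-1}xax^{-1}$. At the identity, the derivative of multiplication is addition and the derivative of inversion is negation, so $df_1=N$. The identity
$$f(gx)=(a^{-1}ga)\,f(x)\,g^{-1}$$
shows that $df$ has constant rank, because translations are diffeomorphisms. Since $f^{-1}(1)=C_G(a)$, (D2) gives a $C^1$ map $\sigma:B\to C_G(a)$ with $\sigma(0)=1$ and $\operatorname{im}d\sigma_0=\ker N$. As $B$ is connected, $\sigma(B)\subseteq C_a$.

Finally, define $F:G\times B\to G$ by
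$$F(x,u)=(a^{-1}xa)\,\sigma(u)\,x^{-1}.$$
Its derivative at $(1,0)$ is $(v,\xi)\mapsto Nv+d\sigma_0(\xi)$, which is surjective by (1). By (D1), the image of $F$ contains a neighbourhood of $1$. The lemma follows, since $aF(x,u)=x\,a\sigma(u)\,x^{-1}\in(aC_a)^G$. ∎

## 4. Proof of the theorem

We use induction on $\dim G$. If $G$ is abelian, then $T=G$. This includes dimension $0$, where $G$ is trivial. So assume that $G$ is nonabelian. Let $Z$ be its centre and put $X=T^G$, a closed set by (C).

The induction hypothesis gives:

$$\text{if } a\notin Z \text{ and } a \text{ centralizes } T, \text{ then } T\subseteq C_a\subseteq X. \tag{2}$$

Indeed, $T$ is a connected subgroup of $C_G(a)$, so it lies in $C_a$, where it is still maximal connected abelian. The group $C_a$ is compact and connected. It is proper in $G$, hence of smaller dimension, so it is covered by conjugates of $T$.

**Step 1: $T\not\subseteq Z$.**

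Suppose $T\subseteq Z$, so that $X=T$. Choose $b\notin Z$ and put $Y=(bT)^G$. This set is nonempty, closed and invariant under conjugation. Since $T$ is central, $YT=Y$ and $Y\cap Z=\varnothing$.

For each $a\in Y$, (2) gives $C_a=T$, so $(aC_a)^G\subseteq Y$. By the Lemma, $Y$ is open. As $1\notin Y$, this contradicts the connectedness of $G$.

**Step 2: every point of $X\setminus Z$ is interior to $X$.**

By conjugation, it suffices to consider $a\in T\setminus Z$. By (2), $a\in C_a\subseteq X$. Hence $(aC_a)^G=(C_a)^G\subseteq X$, and the Lemma applies.

**Step 3: $X=G$.**

The subgroup $Z^0T$ is connected and abelian, so $Z^0\subseteq T$ by maximality. By Step 1, and because $G$ is nonabelian, we have strict inclusions of connected groups $Z^0\subsetneq T\subsetneq G$. Therefore
$$\dim Z=\dim Z^0\le\dim G-2 .$$

Suppose there is some $b\in G\setminus X$. Choose $a\in T\setminus Z$ and a continuous path $\gamma:[0,1]\to G$ from $a$ to $b$. The set
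$$U=\{h\in G:\ ha\in\operatorname{int}X,\ \ hb\notin X\}$$
is open, and it contains $1$ by Step 2. So $\dim U=\dim G$. On the other hand,
$$D=\{z\,\gamma(s)^{-1}:\ z\in Z,\ s\in[0,1]\}$$
has dimension at most $\dim Z+1<\dim G$. We can therefore choose $h\in U\setminus D$.

Since $h\notin D$, the path $s\mapsto h\gamma(s)$ avoids $Z$. Hence the definable set
$$\{s\in[0,1]:\ h\gamma(s)\in X\}$$
is open in $[0,1]$, by Step 2. It is also closed, because $X$ is closed. Since $h\in U$, it contains $0$ but not $1$. This contradicts the connectedness of $[0,1]$, so $X=G$. ∎

## 5. Two complements

Neither result in this section is used above. We keep the hypotheses of the theorem.

First, the conjugacy of maximal tori, which [1] takes from Strzebonski's Sylow theory, follows with no further input.

**Corollary.** *Any two maximal connected abelian subgroups $T,T'$ of $G$ are conjugate.*

*Proof.* Use induction on $\dim G$. If $G$ is abelian, then $T=T'=G$. Otherwise, Step 1 gives a noncentral $a\in T'$. By the theorem, after conjugating $T$ we may assume that $a\in T$. Then $T$ and $T'$ are both maximal connected abelian subgroups of $C_a$, which has smaller dimension than $G$. ∎

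Second, the proof in [1] passes through the statement that $G=H^G$ for every subgroup $H$ with $E(G/H)\ne0$. This can be recovered from the theorem together with the known fact that an infinite compact abelian group has Euler characteristic zero [2]. I do not claim a new proof of that fact.

To see this, let $T$ act on $G/H$. Each orbit is in definable bijection with a quotient group of $T$, which is compact, connected and abelian. So each orbit either is a point or has Euler characteristic zero. If there were no fixed point, the fibre formula for $E$ [3, Ch. 4] would give $E(G/H)=0$. Thus $T$ fixes some coset $xH$. Then $x^{-1}Tx\subseteq H$, and $G=T^G\subseteq H^G$.

## References

1. A. Berarducci, *Zero-groups and maximal tori*, arXiv preprint (2005); in Logic Colloquium 2004, Lecture Notes in Logic 29.
2. A. Berarducci and M. Otero, *Transfer methods for o-minimal topology*, J. Symbolic Logic 68 (2003).
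3. L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.
4. M. Edmundo, *A remark on divisibility of definable groups*, Math. Logic Quarterly 51 (2005).
5. E. Hrushovski, Y. Peterzil and A. Pillay, *On central extensions and definably compact groups in o-minimal structures*, J. Algebra 327 (2011).
6. A. W. Knapp, *Lie Groups Beyond an Introduction*, 2nd ed., Birkhäuser, 2002.
7. M. Otero, Y. Peterzil and A. Pillay, *On groups and rings definable in o-minimal expansions of real closed fields*, Bull. London Math. Soc. 28 (1996).
8. Y. Peterzil, A. Pillay and S. Starchenko, *Definably simple groups in o-minimal structures*, Trans. Amer. Math. Soc. 352 (2000).
9. Y. Peterzil and S. Starchenko, *Definable homomorphisms of abelian groups in o-minimal structures*, Ann. Pure Appl. Logic 101 (2000).
10. Y. Peterzil and C. Steinhorn, *Definable compactness and definable subgroups of o-minimal groups*, J. London Math. Soc. 59 (1999).
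11. A. Pillay, *On groups and fields definable in o-minimal structures*, J. Pure Appl. Algebra 53 (1988).
12. J. Reineke, *Minimale Gruppen*, Z. Math. Logik Grundlagen Math. 21 (1975).
13. A. Strzebonski, *Euler characteristic in semialgebraic and other o-minimal groups*, J. Pure Appl. Algebra 96 (1994).
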